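\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\RHom{RHom}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Tot{Tot}
\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\Fl{Fl}
\DeclareMathOperator\Cous{Cous}
\DeclareMathOperator\Nor{Nor}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\res{res}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\RG}{R\Gamma}
\newcommand{\Gh}{\widehat G}
\newcommand{\Bh}{\widehat B}
\newcommand{\gh}{\widehat{\mathfrak g}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Df}{\mathfrak D}
\newcommand{\Af}{\mathfrak A}
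\newcommand{\Bs}{\mathsf B}
\newcommand{\ext}{\textstyle\bigwedge}
\newcommand{\wa}{\mathrm{wa}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\sst}{\mathrm{ss}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{expl}[theo]{Example}

\begin{document}
\title[The derived Hecke algebra and the weakly admissible locus]{The derived Hecke algebra at $p$ and the cohomology of the weakly admissible locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a split reductive group over a $p$-adic field and any algebraic weight, we compute the $p$-adically completed derived spherical Hecke algebra, with $p$ inverted, as a complex of Hecke modules. We show that it is the coherent cohomology of the stack of weakly admissible filtered $\varphi$-modules, with coefficients in the exterior algebra of the normal complex of the crystalline locus. Its fiber at a generic point of the adjoint quotient is the de Rham cohomology of the variety of framed weakly admissible filtrations.
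\end{abstract}
\maketitle

\section{Introduction}

Crystalline representations are classified by weakly admissible filtered $\varphi$-modules. Hellmann \cite{He} studied the stack of these objects through its morphism to the adjoint quotient. He showed that the fibers over classical points are algebraic and that the image is a closed Newton stratum. By work of Schneider--Teitelbaum \cite{ST} and Breuil--Schneider \cite{BS}, the ring of functions on this stratum is the endomorphism ring of a completed compact induction $\Pi$. This coincidence was one of the starting points of the $p$-adic Langlands program in higher rank. It involves only the image of the weakly admissible locus, and forgets the Hodge filtration.

The categorical conjecture of Emerton, Gee and Hellmann \cite[\S6]{EGH} suggests that the higher $\Ext$-groups of $\Pi$ see the whole locus. A fully faithful functor should send $\Pi$ to a line bundle on the crystalline substack of the stack of all Galois representations. If $\mc N$ is the normal complex of this substack, the derived endomorphisms of such a line bundle have a filtration with graded pieces $\RG(\bigwedge^k\mc N)[-k]$. For $\GL_2(\Q_p)$ the functor is constructed in \cite{DEG}; in higher rank it is not available. On the side of representations there are Satake homomorphisms for derived Hecke algebras modulo $p$, in trivial and in $p$-small weights \cite{Ro,KP}, and structural results in \cite{KOS,Ka}. In this paper we compute both sides and find that they agree. There is no restriction on the split group, the field, the weight or $p$.

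We now state the results. Let $K$ be an extension of $\Q_p$ of degree $n$, with uniformizer $\varpi$ and residue field of order $q$. We normalize the valuation by $v(\varpi)=1$, so that $v(q)=n$. Let $E/\Q_p$ be finite, containing $\sqrt q$ and the images of all embeddings $\tau$ of $K$. Let $G\supset B\supset T$ be a split connected reductive group over $\Oc_K$ with a Borel subgroup and a split maximal torus. Write $W$ for the Weyl group, $\rho$ for the half sum of the positive roots, and $G_0=G(\Oc_K)$. Let $\Gh\supset\Bh\supset A$ be the dual groups over $E$.

Fix an irreducible algebraic representation $V=\bigotimes_\tau V_\tau$ of $G(K)$ over $E$, with highest weights $\xi_\tau$. Let $\Pi$ be the completion of $\text{c-Ind}_{G_0}^{G(K)}V$ for the norm induced by a $G_0$-stable lattice $V^\circ$. The spherical Hecke algebra $\Hc=\Oc(A/W)$ acts on $\Pi$, and hence on
\[\RHom(\Pi,\Pi):=\RG_{\rm cts}(G_0,V^\vee\otimes\Pi).\]
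By Frobenius reciprocity, this complex is obtained from the derived Hecke algebras of $V^\circ/p^m$ by passing to the limit and inverting $p$.

On the dual side let $\Gr=(\Gh/\Bh^-)^n$, where $\Bh^-$ is opposite to $\Bh$. A point $y=(g_\tau\Bh^-)$ is viewed as the tuple of descending filtrations defined by the rational cocharacters $-\Ad(g_\tau)(\xi_\tau+\rho)$. The step of index $1$ of the $\tau$-th filtration on $\gh=\Lie\Gh$ is the nilradical $\mf n_\tau$ of a Borel subalgebra. Consider
\[\alpha:\Df=[(\Gh\times\Gr)/\Gh]\longrightarrow A/W .\]
For $G=\GL_d$ this is, up to a twist, the base change to $E$ of the stack in \cite{He}, the element $\Phi\in\Gh$ being the linearized Frobenius. Let $\Df^\wa\subset\Df^\ad$ be the weakly admissible locus. On $\Df$ we have the map of vector bundles
\begin{equation}\label{section}
s:\gh\longrightarrow\mc V=\gh\oplus\bigoplus\nolimits_\tau\gh/\mf n_\tau,\qquad N\longmapsto\big(\Ad(\Phi)N-qN,\ (N\bmod\mf n_\tau)_\tau\big).
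\end{equation}
Let $\mc N=[\mc V^\vee\to\gh^\vee]$, in degrees $0$ and $1$. At a crystalline representation $r$ the complex \eqref{section} is $\RG_f(K,{\rm ad}\,r(1))$. So by the duality of Bloch and Kato \cite{BK}, $\mc N$ is the normal complex of the crystalline locus.

\begin{theo}\label{main1}
In the derived category of $\Hc$-modules there is an isomorphism
\[\RHom(\Pi,\Pi)\cong\bigoplus_{k\ge0}\RG\big(\Df^\wa,\ext^k\mc N\big)[-k].\]
Both sides are represented by the explicit complex $\mc C$ of Definition \ref{model}, which is built from Schubert classes and Hall--Littlewood series.
\end{theo}

In degree $0$ this is the coincidence recalled above. If one omits the completion on the left and replaces $\Df^\wa$ by the algebraic stack $\Df$ on the right, both sides become $\Hc\otimes H^*_{\rm dR}(\Gh^n)$. Thus $p$-adic completion has the same effect as imposing weak admissibility.

For $\zeta\in(A/W)(E)$ put $\Pi_\zeta=\Pi\otimes^L_{\Hc,\zeta}E$. This is the derived form of the completion of a locally algebraic principal series considered in \cite{ST,BS}.

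\begin{theo}\label{main2}
Let $\chi\in A(E)$ map to a smooth point $\zeta$ of $A/W$.

{\rm(i)} The space $\Ext^*(\Pi,\Pi_\zeta)$ is finite-dimensional. It is non-zero if and only if $v(\chi)$ lies in the convex hull of the $W$-orbit of $-\sum_\tau(\xi_\tau+\rho)$.

{\rm(ii)} Let $\Omega_\chi\subset\Gh^n$ be the open subvariety of all $(g_\tau)$ such that $(\chi,(g_\tau\Bh^-))$ is weakly admissible. If $\chi$ is generic (Definition \ref{generic}), then for all $i$
\[\Ext^i(\Pi,\Pi_\zeta)\cong H^i_{\rm dR}(\Omega_\chi).\]
\end{theo}

We do not compare ring structures, and we do not construct the functor of \cite{EGH}. Also, (i) concerns the complex $\Pi_\zeta$. It does not imply $H^0(\Pi_\zeta)\neq0$, which is the conjecture of \cite{ST,BS}.

The left side of Theorem \ref{main1} is computed in Section 3 by a uniform version of Lazard's comparison \cite{La}, followed by a degeneration of the Lie algebra complex in the spirit of Kostant \cite{Ko2}. The right side is computed in Section 4 from the Harder--Narasimhan stratification. There we use the weight argument of Teleman \cite{Te}, and a version for complexes of the inversion formula of Laumon and Rapoport \cite{LR}. The parabolic stacks that occur are modelled on those of \cite{He2,BCHN}.

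All diagrams of complexes are understood in the derived $\infty$-category.

\section{Hall--Littlewood series and Schubert classes}

Put $\Lambda=X_*(T)=X^*(A)$, with dominant cone $\Lambda^+$, and $\mf a=X^*(T)\otimes\R=X_*(A)\otimes\R$. Let $\beta_j$, $j\in\Delta$, be the simple roots of $\Gh$, and let $\omega_j$ be the fundamental weights in their span. We write $\lambda_j=\langle\lambda,\beta_j^\vee\rangle$. In $\mf a$ we write $\theta\le\theta'$ if $\theta'-\theta$ is a non-negative combination of the $\beta_j^\vee$. For $w=(w_\tau)\in W^n$ put
\[\theta_w=-\sum\nolimits_\tau w_\tau(\xi_\tau+\rho).\]
This is an increasing function of $w$ for the Bruhat order. The letter $\theta$ always denotes a rational point of $\theta_1+\sum_j\R\beta_j^\vee$.

\subsection{Hall--Littlewood series}
Let $t=q^{-1}$. For $I\subset\Delta$ let $W_I\subset W$ be the parabolic subgroup, and put
\[c_I=\prod_\beta\frac{1-te^{-\beta}}{1-e^{-\beta}},\qquad \mc M_I=c_I\,E[\Lambda]^{W_I},\]
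where $\beta$ runs through the positive roots of $\Gh$ outside the span of $I$. For $I\subset I'$ the field trace maps $\mc M_I$ to $\mc M_{I'}$. Let $R^I_\lambda\in\mc M_I$ be the trace of $c_\emptyset e^\lambda$, and let $R_\lambda=R_\lambda^\Delta\in\Hc$.

For $I$-dominant $\lambda$, the element $R^I_\lambda/c_I$ is a Hall--Littlewood polynomial of the Levi subgroup, up to one of finitely many non-zero factors. These elements are triangular with respect to the basis of orbit sums, and the Weyl character formula shows that their coefficients are $p$-adically bounded. We normalize the Satake isomorphism by Macdonald's formula \cite{Ma}: the characteristic function of $G_0\lambda(\varpi)G_0$ is
\begin{equation}\label{macdonald}
1_\lambda=q^{\langle\lambda,\rho\rangle}\,W_\lambda(t)^{-1}R_\lambda,\qquad\lambda\in\Lambda^+,
\end{equation}
where $W_\lambda(t)$ is the Poincar\'e polynomial of the stabilizer of $\lambda$.

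\begin{lem}\label{straight}
For $j\in I$ and $\beta=\beta_j$ we have
\begin{equation}\label{relation}
R^I_\lambda-tR^I_{\lambda+\beta}+R^I_{s_\beta\lambda-\beta}-tR^I_{s_\beta\lambda}=0.
\end{equation}
Suppose that $\lambda$ has distance at most $D$ from $\Lambda^+$. Then repeated use of \eqref{relation}, at weights with $\lambda_j<0$, expresses $R_\lambda$ through $R_\kappa$ with $\kappa\in\Lambda^+$. The number of steps, and the distance from $\lambda$ of all weights that occur, are bounded in terms of $D$.
\end{lem}
\begin{proof}
The function $c_\emptyset(e^\lambda+e^{s_\beta\lambda-\beta})(1-te^\beta)$ is anti-invariant under $s_\beta$, which gives \eqref{relation}. If $\lambda_j<0$, the relation replaces $\lambda$ by weights in the segment $(\lambda,s_\beta\lambda]$. So all weights that occur lie, in the dominance order, between $\lambda$ and its dominant conjugate. The latter has distance at most $2D$ from $\lambda$.
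\end{proof}

\begin{defn}
Let $\Hc_\theta$ be the space of formal series $\sum_{\lambda\in\Lambda^+}a_\lambda R_\lambda$ with $a_\lambda\in E$ and $v(a_\lambda)+\langle\lambda,\theta\rangle\to\infty$.
\end{defn}

For $h=\sum h_\delta e^\delta\in\Hc$ we have $hR_\lambda=\sum h_\delta R_{\lambda+\delta}$. So $\Hc_\theta$ is an $\Hc$-module by Lemma \ref{straight}. If $\theta\le\theta'$, then $\Hc_\theta\subset\Hc_{\theta'}$.

Let $X_I\subset(A/W_I)^\ad$ be the open subspace where $v(\lambda(\chi))=\langle\lambda,\theta_1\rangle$ for all $\lambda\in\Lambda^W$. We view $\mc M_I$ as a line bundle on $X_I$. Consider the closed subset
\[D_I(\theta)=\{\chi\in X_I\mid\langle\omega_j,v(\chi)\rangle<\langle\omega_j,\theta\rangle\text{ for all }j\notin I\}.\]
The finite map $X_I\to X_{I'}$ sends $D_I(\theta)$ into $D_{I'}(\theta)$. For a covariant functor $I\mapsto F_I$ on the subsets of $\Delta$, let $\Tot_IF_I$ be the total cofiber. It contains $F_I$ with the shift $[\,|\Delta\setminus I|\,]$.

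\begin{prop}\label{langlands}
There are isomorphisms $\Tot_I\RG_{D_I(\theta)}(X_I,\mc M_I)\cong\Hc_\theta$ of complexes of $\Hc$-modules, functorial in $\theta$.
\end{prop}
\begin{proof}
For $J\subset\Delta\setminus I$, let $F(I,J)$ be the space of sections of $\mc M_I$ on the quasi-Stein subspace where $\langle\omega_j,v(\chi)-\theta\rangle\ge0$ for $j\in J$. By the \v Cech description of local cohomology, the left side is the complex with $F(I,J)$ in degree $|I|+|J|-|\Delta|$.

The space $F(I,J)$ consists of the series $\sum a_\lambda R^I_\lambda$, over $I$-dominant $\lambda$, such that for all $C>0$
\[v(a_\lambda)+\langle\lambda,\theta\rangle-C\Big(\sum\nolimits_{j\notin J}|\lambda_j|+\sum\nolimits_{j\in J}\max(0,-\lambda_j)\Big)\longrightarrow\infty.\]
For orbit sums in place of $R^I_\lambda/c_I$ this is the usual convergence condition for Laurent series. The triangular change of basis and its inverse preserve the condition, because they move $\lambda$ by $O(\sum_{i\in I}\lambda_i)$ and have entries of valuation at least $-O(1+\sum_{i\in I}\lambda_i)$.

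The series supported on $\Lambda^+$ form a subcomplex $F^+$. For fixed $I$ the quotient is a direct sum, indexed by the non-empty set of those $j$ with $\lambda_j<0$. Adding such a $j$ to $J$ is an isomorphism on the corresponding summand. So the quotient is acyclic. Next, $F^+(I,J)$ depends only on $J$, so for fixed $J\ne\Delta$ these spaces form an acyclic complex. Hence the inclusion of $F^+(\emptyset,\Delta)=\Hc_\theta$, in degree $0$, is a quasi-isomorphism.

It remains to check linearity. For $f\in F^+(\emptyset,\Delta)$ and $h\in\Hc$, the series $hf$ is supported within bounded distance of $\Lambda^+$. Straightening it as in Lemma \ref{straight} changes it by finitely many series of the following kind: each is a convergent combination of left sides of \eqref{relation}, written with $R^\emptyset$, for a single $j$ and with $\lambda_j$ bounded. Such a series lies in $F(\emptyset,\Delta\setminus j)$ and has trace zero in $F(\{j\},\Delta\setminus j)$. So it is a boundary.
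\end{proof}

\subsection{The Bruhat complex}
Let $\mf h=(X^*(T)\otimes E)^n$. The cohomology of $(G/B)^n_E$ has a basis of Schubert classes $\sigma_w$, $w\in W^n$, of degree $2\ell(w)$. Let
\[\Bs=\ext^\bullet\mf h\otimes H^*_{\rm dR}\big((G/B)^n_E\big),\]
with $\mf h$ in degree $1$ and with the Koszul differential defined by the first Chern class $\mf h\to H^2$. This complex has a second grading, in which $\bigwedge^i\mf h\otimes\sigma_w$ has \emph{Hodge degree} $i+\ell(w)$.

We identify upward closed subsets $Y\subset W^n$ with closed unions of Schubert cells, the cell of $w$ having codimension $\ell(w)$. The classes $\sigma_w$ with $w\in Y$ span a subcomplex $\Bs_Y$. The same diagram $Y\mapsto\Bs_Y$ is obtained from $\Gh$. Indeed, a $W$-invariant scalar product identifies the two coinvariant algebras and rescales the divided difference operators, so it matches the Schubert classes up to non-zero scalars \cite{BGG}.

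\begin{defn}\label{model}
Let $\mc C=\bigoplus_{w\in W^n}\bigwedge^\bullet\mf h\otimes\sigma_w\otimes\Hc_{\theta_w}$. The differential is given by that of $\Bs$ and the inclusions $\Hc_{\theta_w}\subset\Hc_{\theta_{w'}}$ for $w\le w'$.
\end{defn}

For a contravariant diagram $w\mapsto M_{\ge w}$ and a covariant diagram $w\mapsto N_w$ of complexes, let $M\boxtimes N$ be their derived tensor product over the poset $W^n$. Suppose that $M=\bigoplus M_w$ as a graded vector space, with subcomplexes $M_{\ge w}=\bigoplus_{w'\ge w}M_{w'}$, and that the $N_w$ are modules. Then $M$ is filtered by projective diagrams, so $M\boxtimes N=\bigoplus M_w\otimes N_w$. In particular $\mc C=\Bs\boxtimes\Hc_{\theta_\bullet}$.

Now let $H$ be $G^n_E$ or $\Gh^n$, and let $\Fl$ be its flag variety. Let $\mf n_y$ be the nilradical of the Borel subalgebra at $y\in\Fl$. The bundles $\mc L^k=\bigwedge^k(\Lie H/\mf n_y)^\vee$ consist of the invariant forms on the canonical torus torsor over $\Fl$. Let $T'$ be a torus preserving the Schubert cells: we take $T^n$ in the first case and the diagonal $A$ in the second.

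For a filtered union $\mc A$ of vector bundles, let $\Cous(\mc A)$ be the Cousin complex. It is the sum over $w$ of the local cohomology of $\mc A$ along the cell of $w$, which lies in degree $\ell(w)$. It is functorial for $E$-linear maps, and the terms with $w\in Y$ compute $\RG_Y(\Fl,\mc A)$.

\begin{lem}\label{formal}
Give $\mc L^\bullet$ either the de Rham differential or the zero differential. In both cases $\RG_Y(\Fl,\mc L^\bullet)^{T'}\cong\Bs_Y$, functorially in $Y$. In the second case $\mc L^k$ corresponds to Hodge degree $k$.
\end{lem}
\begin{proof}
Let $T_H$ be the maximal torus of $H$. The map $H/T_H\to\Fl$ is an affine bundle, and the tangent bundle of $H/T_H$ is the sum of two integrable subbundles, one of them vertical. So the direct image of its de Rham complex is a double complex $(\mc A^{a,b},\partial,\bar\partial)$ in which $\mc A^{a,\bullet}$ resolves $\Omega^a_{\Fl}$.

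The right $T_H$-invariant forms on $H$ give $\mc A\otimes\bigwedge\mf h$ with differential $\partial+\bar\partial+\delta$. Here $\delta$ is the Koszul differential for the invariant curvature forms, which have type $(1,1)$. By the relative Poincar\'e lemma this complex resolves $(\mc L^\bullet,d)$. With the differential $\bar\partial+\delta$ it resolves $(\mc L^\bullet,0)$. It therefore suffices to show that $M_Y=\Cous_Y(\mc A)^{T'}$ is formal as a dg module over $\Sym\mf h$, functorially in $Y$, with or without $\partial$.

Add the Cousin degree to $b$, and let $d''$ be the sum of $\bar\partial$ and the Cousin differential. Near a cell, the tangential and the normal coordinates have $T'$-weights in opposite cones. So the only invariant in the local cohomology of $\Omega^\bullet$ along the cell is the fundamental class. Hence the $d''$-cohomology of $M_Y$ has the basis $\sigma_w$, $w\in Y$, and lies on the diagonal $a=b$. The sum of the terms with $b<a$ and of $\ker d''$ on the diagonal is thus a dg submodule, which maps quasi-isomorphically both to $M_Y$ and to this cohomology.
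\end{proof}

\section{The derived Hecke algebra}

In this section we show that $\RHom(\Pi,\Pi)\cong\mc C$. Put $\mf g=\Lie G(K)\otimes_{\Q_p}E$, with triangular decomposition $\mf g=\mf n\oplus\mf t\oplus\mf n^-$. We write $C(-,L)$ for the continuous cochains of a group, the bar cochains of an augmented algebra, or the cochains of a Lie algebra.

\subsection{Uniform comparison with Lie algebra cohomology}
Call a family of maps between complexes of $p$-adically complete torsion-free modules a \emph{uniform equivalence} if a single power $p^N$ kills the cohomology of all the cones. In such a cone, a cocycle divisible by $p^{a+N}$ is the boundary of an element divisible by $p^a$. So a uniform equivalence induces a quasi-isomorphism on completed direct sums after inverting $p$.

\begin{lem}\label{lazard}
Let $\mf l$ be a $\Z_p$-Lie lattice of rank $D$ with $[\mf l,\mf l]\subset p\mf l$, acting on a finite free $\Z_p$-module $L$. Let $U=\exp(p^2\mf l)$, and consider restriction and antisymmetrization
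\[C(U,L)\longleftarrow C(\mc U(\mf l),L)\longrightarrow C(\mf l,L).\]
The second map is a quasi-isomorphism. The cohomology of the cone of the first is killed by $p^{2D}$.
\end{lem}
\begin{proof}
The statement on the second map is classical. Let $\widehat{\mc U}$ be the $p$-adic completion of the enveloping algebra, and let $x_i$ be a basis of $\mf l$. Then $\widehat{\mc U}/p=\mathbb F_p[x_1,\dots,x_D]$. The ordered monomials in $b_i=\exp(p^2x_i)-1$ form a topological basis of $\Z_p[[U]]$, and $b_i\equiv p^2x_i$ modulo $p^3\widehat{\mc U}$. So the filtration induced on $\Z_p[[U]]$ has as graded ring the polynomial ring in the symbols of $p$ and the $b_i$.

As in \cite[V.2]{La}, lift the Koszul complex of the symbols of the $b_i$ to a filtered free resolution $(P_\bullet,d)$ of $\Z_p$. On $\widehat{\mc U}\otimes P_\bullet$ the differential is divisible by $p^2$, and $p^{-2}d$ reduces modulo $p$ to the Koszul differential of the $x_i$. Thus $(\widehat{\mc U}\otimes P_\bullet,p^{-2}d)$ resolves $\Z_p$. Computed with these two resolutions, restriction is multiplication by $p^{2i}$ in degree $i\le D$.
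\end{proof}

For a dominant coweight $\lambda$ of $G$, or of its adjoint group, put
\[G_\lambda=G_0\cap\lambda(\varpi)G_0\lambda(\varpi)^{-1},\qquad\mf l_\lambda=\Lie G\cap\Ad(\lambda(\varpi))\Lie G,\]
where $\Lie G$ is the Lie algebra over $\Oc_K$. By the Iwahori decomposition, $G_\lambda$ is generated by $T(\Oc_K)$ and the exponentials of the root vectors in $\mf l_\lambda$. Moreover the normal subgroup $U_{\lambda,m}=\exp(p^{m+2}\mf l_\lambda)$ has index bounded in terms of $m$.

\begin{lem}\label{restrict}
Fix a large $m$. As $\lambda$ and the $G_\lambda$-stable $\Oc_E$-lattice $L\subset\End V$ vary, the restrictions $C(G_\lambda,L)\to C(U_{\lambda,m},L)$ form a uniform equivalence.
\end{lem}
\begin{proof}
Up to bounded index, $L$ is the sum of its weight spaces and is stable under $\mf l_\lambda$. By corestriction and Lemma \ref{lazard}, it suffices to find $N$ such that $p^N(g-1)$ kills $H^*(p^m\mf l_\lambda,L)$ for all $g\in G_\lambda$. We may take for $g$ one of the generators above.

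By Cartan's formula, $p^m\mf l_\lambda$ acts by zero on the cohomology. If $g=\exp(x)$ for a root vector $x$, then on cochains $g-1$ is $x$ times a fixed polynomial in $x$. This settles such $g$. The torus acts trivially on cochains of weight zero. On each of the finitely many other weight spaces, Cartan's formula for $\mf t$ shows that the cohomology is bounded torsion.
\end{proof}

\subsection{The Hecke action}
We identify $V^\vee\otimes\Pi$ with the space of functions $f:G(K)/G_0\to\End V$ tending to zero, where $f(gG_0)$ is measured by the lattice $\Hom(V^\circ,gV^\circ)$. We denote the point $\lambda(\varpi)G_0$ by $\lambda$, and the lattice at this point by $L_\lambda$. The Hecke algebra acts through its action on scalar functions, in which $1_\lambda$ sends the delta function at the origin to the characteristic function of $G_0\lambda$. Write $h\cdot1_{\lambda'}=\sum_\lambda h_{\lambda\lambda'}1_\lambda$. For fixed $h$ these coefficients are bounded, and they vanish unless $\lambda-\lambda'$ is bounded.

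\begin{prop}\label{liecomplex}
As a complex of $\Hc$-modules, $\RHom(\Pi,\Pi)$ is isomorphic to
\[\mc Z=\Big(\widehat\bigoplus\nolimits_{\lambda\in\Lambda^+}1_\lambda\otimes C(\mf l_\lambda,L_\lambda)\Big)[1/p].\]
Here all $C(\mf l_\lambda,L_\lambda)$ are lattices in $C(\mf g,\End V)$, and $h$ acts by the matrix $(h_{\lambda\lambda'})$.
\end{prop}
\begin{proof}
\emph{Step 1.} Put $\mc Y=\varinjlim_m\big(\widehat\bigoplus_\lambda C(U_{\lambda,m},L_\lambda)\big)[1/p]$. The matrices $(h_{\lambda\lambda'})$, combined with restriction of cochains, define an action of $\Hc$ on $\mc Y$. The same holds for the complexes formed with $\mc U(p^m\mf l_\lambda)$ and with $p^m\mf l_\lambda$. The maps of Lemma \ref{lazard} commute with restriction. So $\mc Y\cong\mc Z$ as complexes of $\Hc$-modules.

\emph{Step 2.} For $k\ge0$ let $\lambda^{(k)}$ be the adjoint coweight with $\lambda_j^{(k)}=\max(0,\lambda_j-k)$. Let $F^{(k)}\subset V^\vee\otimes\Pi$ consist of the functions whose restriction to each orbit $G_0/G_\lambda$ factors through $G_0/G_{\lambda^{(k)}}$. Evaluation at the points $\lambda$ and restriction of cochains give
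\[\res:C(G_0,F^{(k)})\longrightarrow\mc Y.\]
This is a quasi-isomorphism for every $k$, by Shapiro's lemma and Lemma \ref{restrict} for the coweights $\lambda^{(k)}$. Indeed, for fixed $k$ the lattice $L_\lambda$ is uniformly commensurable with a $G_{\lambda^{(k)}}$-stable one, and the systems $U_{\lambda,m}$ and $U_{\lambda^{(k)},m}$ are uniformly cofinal.

\emph{Step 3.} We claim: if $g\in G_0$ and $\lambda(\varpi)^{-1}g\lambda(\varpi)$ lies in a given compact set, then $g\in G_{\lambda^{(k)}}$ for some $k$ depending only on that set.

Let $I=\{j\mid\lambda_j\le k_1\}$ with $k_1$ large. For $j\notin I$, apply $g$ to a lowest weight vector whose line is stabilized by the $j$-th maximal opposite parabolic. Boundedness forces all other weight components of the result to vanish modulo $\varpi$. Hence $g=up^-$, where $p^-$ is an integral point of the opposite parabolic of type $I$ and $u$ is an integral point of the standard unipotent radical. The conjugate of $p^-$ by $\lambda(\varpi)^{-1}$ is bounded, and so the same holds for $u$. The coordinate of $u$ at a root $\gamma$ therefore has valuation at least $\max(0,\langle\lambda,\gamma\rangle-k_2)$ for a constant $k_2$. Both factors lie in $G_{\lambda^{(k)}}$ for $k=\max(k_1,k_2)$.

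Fix a finite set of algebra generators $h$ of $\Hc$. The points that contribute to $(hf)(\lambda)$ have the form $g\lambda'$ with $g\in G_0$, where $\lambda'$ and $g\lambda'$ are at bounded distance from $\lambda$. By the claim and $G_0$-equivariance, there is $k_0$ such that
\begin{equation}\label{radial}
(hf)(g\lambda)=\sum\nolimits_{\lambda'}h_{\lambda\lambda'}f(g\lambda')\qquad\text{for }f\in F^{(k_0)},\ g\in G_0.
\end{equation}
After enlarging $k_0$, this formula also gives $hF^{(k+k_0)}\subset F^{(k)}$ for all $k$.

\emph{Step 4.} Put $\mc X^i=C(G_0,F^{(ik_0)})$, and filter $\Hc$ by the length of words in the generators. By Step 3 we have $\Hc_{\le i}\mc X^{i+i'}\subset\mc X^{i'}$, and $\res(hx)=h\res(x)$ for $h\in\Hc_{\le i}$ and $x\in\mc X^i$. So the terms
\[\Hc\otimes\sum\nolimits_i(\Hc^{\otimes a})_{\le i}\otimes\mc X^i\ \subset\ \Hc\otimes\Hc^{\otimes a}\otimes\mc X^0\]
form a subcomplex of the bar resolution of $\mc X^0$. By Step 2 the inclusion is a quasi-isomorphism for each $a$. The map $h\otimes x\mapsto h\res(x)$ for $a=0$, extended by zero, is an $\Hc$-linear chain map from this subcomplex to $\mc Y$. It is a quasi-isomorphism because $\res$ is.
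\end{proof}

\subsection{Reduction to Schubert classes}
\begin{theo}\label{automorphic}
We have $\RHom(\Pi,\Pi)\cong\mc C$ as complexes of $\Hc$-modules.
\end{theo}
\begin{proof}
For a $\mf g$-module $M$ write
\[C(\mf g,V\otimes M)=(\ext\mf n^\vee\otimes V)\otimes\big(\ext(\mf t\oplus\mf n^-)^\vee\otimes M\big).\]
Grade this space by the weight $\kappa$ of the diagonal $T\subset T^n$ on the first factor. There are finitely many $\kappa$, and the differential does not increase $\kappa$. The part that preserves $\kappa$ is the differential of $C(\mf t\oplus\mf n^-,C(\mf n,V)\otimes M)$, with $\mf n^-$ acting trivially on $C(\mf n,V)$.

Take $M=V^\vee$. Up to bounded index, the lattice $C(\mf l_\lambda,L_\lambda)$ is obtained from a fixed lattice by letting $\lambda(\varpi)$ act on the first factor. By \eqref{macdonald} this means that
\[\mc Z=\bigoplus\nolimits_\kappa C(\mf g,V\otimes V^\vee)_\kappa\otimes\Hc_{-\kappa-n\rho}.\]
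We may pass to $T^n$-invariants, since the Cartan homotopies for $\mf t$ preserve $\kappa$.

Let $\mc O(\xi)$ be the line bundle on $\Fl=(G/B)^n_E$ with $\RG(\Fl,\Oc(\xi))=V^\vee$. Use the orbits of the opposite Borel subgroup as cells, and put
\[\mc Q=C\big(\mf g,V\otimes\Cous(\Oc(\xi))\big)^{T^n}=\bigoplus\nolimits_{\kappa,w}\mc Q_{\kappa,w}.\]
Replacing $V^\vee$ by its Cousin resolution is a quasi-isomorphism on the graded pieces for $\kappa$. So $\mc Z\cong\bigoplus\mc Q_{\kappa,w}\otimes\Hc_{-\kappa-n\rho}$.

By Kempf \cite{Ke2}, the $w$-th term of the Cousin complex is a dual Verma module. Its $\mf n^-$-cohomology is a single line, of weight $(\rho-w_\tau(\xi_\tau+\rho))_\tau$. Hence the graded piece $\mc Q_{\kappa,w}$ is acyclic unless $-\kappa-n\rho=\theta_w$. It follows that $\bigoplus\mc Q_{\kappa,w}\otimes(\Hc_{-\kappa-n\rho}\cap\Hc_{\theta_w})$ maps quasi-isomorphically both to the preceding complex and to $\bigoplus\mc Q_{\kappa,w}\otimes\Hc_{\theta_w}$. Thus $\mc Z\cong\mc Q\boxtimes\Hc_{\theta_\bullet}$.

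Finally, the equivariant map $\Oc\to V\otimes\Oc(\xi)$ gives maps of complexes of sheaves
\[(\mc L^\bullet,d)\longrightarrow C(\mf g,\Oc)\longrightarrow C(\mf g,V\otimes\Oc(\xi)).\]
Filter them by the powers of $\Omega^1\subset\mf g^\vee\otimes\Oc$. The graded differentials are $\Oc$-linear. Up to the factor $\Omega^a$, the maps on the cohomology of the fibers are
\[\ext\mf t^\vee\longrightarrow H^*(\mf t\oplus\mf n,E)\longrightarrow H^*(\mf t\oplus\mf n,V\otimes\xi^{-1}).\]
They are isomorphisms, because the weights of $H^i(\mf n,V)$ are the $w(\xi+\rho)-\rho$ with $\ell(w)=i$, each occurring once \cite{Ko1}. By Lemma \ref{formal} the diagram $\mc Q$ is therefore quasi-isomorphic to $\Bs$, and $\mc Z\cong\mc C$.
\end{proof}

\section{The cohomology of the weakly admissible locus}

Let $(\Phi,y)$ be a geometric point of $\Df$. A Borel subgroup containing $\Phi$ has two \emph{invariants} $(\chi,w)$. After conjugating it to $\Bh$, the element $\chi\in A$ is the image of $\Phi$, and $y$ lies in the cell $\Bh^nw$. A point of $\Df^\ad$ is \emph{weakly admissible} if $v(\chi)\ge\theta_w$ for all such Borel subgroups. For $\GL_d$ these are the usual inequalities between Newton and Hodge numbers of $\Phi$-stable subspaces. The complement of $\Df^\wa$ is the image of a closed set under a proper map, so $\Df^\wa$ is open. The cohomology of an analytic quotient stack means that of its simplicial adic space.

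We often use the following fact. Let a connected linear group contain a cocharacter $\varrho$ with non-negative weights on its Lie algebra. If a representation has only negative $\varrho$-weights, then its group cohomology vanishes. If the weights are non-positive, the cohomology is that of the weight zero part under the centralizer of $\varrho$. Both statements hold because $\varrho$ acts on the cochain complex, and trivially on its cohomology.

\subsection{Parabolic stacks}
For $I\subset\Delta$ let $P_I\supset\Bh$ be the parabolic subgroup, $M_I$ its Levi subgroup, and $\mf p_I$, $\mf m_I$ their Lie algebras. Put
\[\Af_I=[(P_I\times\mf p_I\times\Gr)/P_I],\qquad\mc V_I=\mf p_I\oplus\bigoplus\nolimits_\tau\gh/\mf n_\tau.\]
Formula \eqref{section} defines a section $s$ of $\mc V_I$ on the smooth stack $\Af_I$, whose points we write as $(\Phi,N,y)$. Let
\[\Kc_I=\omega_{\Af_I}\otimes\big(\ext^\bullet\mc V_I,\ s\wedge-\big),\]
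where $\omega$ is the dualizing complex. For $I\subset I'$ the map $\pi:\Af_I\to\Af_{I'}$ is projective. Its trace and the inclusion $\mc V_I\subset\pi^*\mc V_{I'}$ give transitive \emph{trace maps} $R\pi_*\Kc_I\to\Kc_{I'}$.

Everything is graded by the scaling of $N$. The line bundle underlying $\omega_{\Af_I}\otimes\det\mc V_I$ is trivial. So after a shift and a twist of the grading, both independent of $I$, the complex $\Kc_I$ is the Koszul algebra $\bigwedge\mc V_I^\vee$ of $s$. We make this normalization, and we always shift the part of degree $k$ by $[-2k]$. The direct image of $\Kc_\Delta$ on $\Df$ is then $\bigoplus_k(\bigwedge^k\mc N)[-k]$.

\begin{prop}\label{kunneth}
For closed $P_I^n$-stable $Y\subset\Gr$ there are graded isomorphisms
\[\RG_Y(\Af_I,\Kc_I)\cong\mc M_I\otimes\Bs_Y\]
of complexes of $E[\Lambda]^{W_I}$-modules, functorial in the pair $(I,Y)$.
\end{prop}
\begin{proof}
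Fix a central cocharacter $\varrho$ of $M_I$ that is positive on the nilradical of $\mf p_I$.

\emph{Step 1.} We first omit the flags. Let $\mf P_I\subset[(P_I\times\mf p_I)/P_I]$ be the derived zero locus of $\Ad(\Phi)N-qN$. Let $\Kc^0_I$ be the analogue of $\Kc_I$; it is a trivial line bundle on $\mf P_I$.

The stack $\mf P_I$ is the derived fixed locus of the automorphism $q$ of $[\mf p_I/P_I]$. So scaling by $q$ is isomorphic to the identity of $\mf P_I$, and $\RG(\mf P_I,\Oc)$ has no part of degree $k>0$. Its part of degree $0$ is $\RG([P_I/P_I],\Oc)=E[\Lambda]^{W_I}$.

The trace maps between the free modules $\RG(\mf P_I,\Kc_I^0)$ can be computed on the open set where $\Phi$ is strongly regular and no root takes the value $q$. There $\mf P_I\to\mf P_\Delta$ is a finite \'etale map of smooth stacks, and the trace is the usual one. On the torus, the generator of $\Kc^0_I$ is, up to a unit, the invariant volume form times
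\[\det(\Ad\Phi-1\mid\mf p_I/\Lie A)\big/\det(\Ad\Phi-q\mid\mf p_I).\]
The numerator is the Jacobian of conjugation, and the denominator that of the equation for $N$. The ratio of the generators for $I$ and $\Delta$ is thus $c_I$, up to a unit. So $\RG(\mf P_I,\Kc^0_I)=\mc M_I$, compatibly with traces.

\emph{Step 2.} Let $\mf p_I^\circ\subset\mf p_I$ and $\mf m_I^\circ\subset\mf m_I$ be the fibers over $0$ of the flat maps to $\mf m_I/\!/M_I$. The latter is an affine space with coordinates of positive degree. By Step 1, the map $\mf P_I\to[\mf p_I/P_I]$ has a contractible space of graded lifts to $[\mf p_I^\circ/P_I]$. The same holds for the maps to $[\mf p_{I'}/P_{I'}]$ with $I\subset I'$, so the lifts are compatible as $I$ varies.

Let $\mc G_{I,Y}$ be the complex on $[\mf p^\circ_I/P_I]$ obtained by applying $\RG_Y(\Gr,-)$ to the Koszul algebra of $(N\bmod\mf n_\tau)_\tau$. Its formation commutes with pullback in $I$. By the projection formula
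\[\RG_Y(\Af_I,\Kc_I)=\RG(\mf P_I,\Kc^0_I\otimes\mc G_{I,Y}).\]
We claim that $\mc G_{I,Y}$ has non-positive $\varrho$-weights, and that its weight zero part is a constant complex on $[\mf m_I^\circ/M_I]$.

Constant complexes are closed under extensions, as $\RG([\mf m_I^\circ/M_I],\Oc)=E$. So we may replace $Y$ by a single $P_I^n$-orbit $O$, with normal bundle $\Nor$. Up to a shift, local cohomology along $O$ has an exhaustive filtration whose pieces are the restrictions to $O$ tensored with $\det\Nor\otimes\Sym^i\Nor$. The orbit is an affine bundle over $O^\varrho$, with functions of non-positive weight, and $O^\varrho$ is a product of $n$ flag varieties of $M_I$. Along $O^\varrho$, the bundle $\Nor$ is the negative part of $\bigoplus\gh/\mf n_\tau$. Hence all weights are non-positive, and weight zero gives, up to a shift and twist, the cohomology of the corresponding Koszul algebra for $M_I$.

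The Springer resolution has derived direct image $\Oc_{\mf m_I^\circ}$ \cite{Hes}. So that cohomology is the $n$-th derived tensor power of $\Oc_{\mf m_I^\circ}$ over $\mf m_I$. It is pulled back from $\mf m_I/\!/M_I$, and so becomes constant on $\mf m_I^\circ$. This proves the claim.

\emph{Step 3.} Put $\Bs_{I,Y}=\RG([\mf p_I^\circ/P_I],\mc G_{I,Y})$. By the claim, the cone of the counit $\Bs_{I,Y}\otimes\Oc\to\mc G_{I,Y}$ has negative $\varrho$-weights. It keeps this property, and so has no cohomology, after pullback to $\mf P_I$ or to $[\mf p_J^\circ/P_J]$ for $J\subset I$.

The second pullback shows that the restriction maps $\Bs_{I,Y}\to\Bs_{J,Y}$ are isomorphisms. Moreover $\Bs_{\emptyset,Y}=\RG_Y(\Gr,(\mc L^\bullet,0))^A\cong\Bs_Y$ by Lemma \ref{formal}. So the counits form a map of diagrams $\Bs_Y\otimes\Oc\to\mc G_{I,Y}$. The first pullback shows that this map becomes an isomorphism after applying $\RG(\mf P_I,\Kc_I^0\otimes-)$.
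\end{proof}

\subsection{Harder--Narasimhan strata}
In this subsection we freeze the Newton point, so that weak admissibility becomes an algebraic condition as in \cite{He}. Fix a rational dominant $\nu\in\theta_1+\sum\R\beta_j^\vee$, with stabilizer $W_\nu$ and centralizer $L\subset\Gh$. Let $S_\nu\subset A/W_\nu$ be the open set of those $\chi$ such that
\begin{equation}\label{Snu}
{\rm Stab}_W(\chi)\subset W_\nu,\qquad\beta(\chi)\ne q\text{ for all roots }\beta\text{ with }\langle\beta,\nu\rangle\ne n.
\end{equation}
It is \'etale over $A/W$. Throughout this subsection all stacks are pulled back to an affine open $S\subset S_\nu$.

Then $\Df=[(L_S\times\Gr)/L]$, where $L_S\subset L$ is the preimage of $S$. So each point carries a cocharacter $\nu$. It lies in every parabolic subgroup containing $\Phi$, since such a subgroup contains a maximal torus of $L$. A Borel subgroup containing $\Phi$ now has invariants $(\nu',w)$, where $\nu'\in W\nu$ is the image of $\nu$; this $\nu'$ is locally constant in families. Call a point \emph{semistable} if always $\nu'\ge\theta_w$.

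On $\Af_I$ the orbit $W_I\nu'$ is locally constant. Let $\mc U_I\subset\Af_I$ be the closed subset where $y$ lies in
\[Y_I(\nu')=\{w\mid\langle\omega_j,\theta_w-\nu'\rangle>0\text{ for all }j\notin I\}.\]
We have $\pi(\mc U_I)\subset\mc U_{I'}$, and for $I\ne\Delta$ no point of $\mc U_I$ is semistable. So restriction to the semistable locus defines the map in the next statement.

\begin{prop}\label{inversion}
The map $\Tot_I\RG_{\mc U_I}(\Af_I,\Kc_I)\to\RG(\Af_\Delta^\sst,\Kc_\Delta)$ is an isomorphism.
\end{prop}

We recall the Harder--Narasimhan formalism in Kempf's form \cite{Ke1}; see also \cite{DOR}. Fix a rational $W$-invariant scalar product on $\mf a$. It gives a pairing $(f,f')$ on the set of $\R$-filtrations of a Levi subgroup, which is concave in each variable on apartments. Let $\phi$ be a concave, positively homogeneous function on a convex union of facets, which on closed facets takes only finitely many piecewise linear forms. Then $2\phi(f)-(f,f)$ has a unique maximum $f_\phi$, and
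\begin{equation}\label{kempf}
\phi(f)\le(f,f_\phi)\text{ for all }f,\qquad\phi(f_\phi)=(f_\phi,f_\phi).
\end{equation}

Given a point of $\Af_I$, project $\Phi$, $\nu$ and the filtrations $y_\tau$ to $M_I$. Apply the above to
\[\deg f=\sum\nolimits_\tau(f,y_\tau)+(f,-\nu)\]
on the $\Phi$-stable filtrations of $M_I$. Let $\eta_I\in\mf a$ be the $I$-dominant type of the maximum. If $f$ has type $x$ and is refined by a Borel subgroup with invariants $(\nu',w)$, then $\deg f=(x,\theta_w-\nu')$. We need two standard properties.

(a) The vector $\eta_I$ is the smallest $I$-dominant vector that is $\ge\theta_w-\nu'$ for all Borel subgroups of $P_I$ containing $\Phi$. Indeed, it is an upper bound by \eqref{kempf}, and it is the average of one of these vectors over its stabilizer in $W_I$. Hence $\eta_I$ takes finitely many values, is upper semi-continuous, and satisfies $\eta_{I'}\circ\pi\ge\eta_I$. Also $\mc U_I$ is the locus where $\langle\omega_j,\eta_I\rangle>0$ for $j\notin I$.

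(b) Let $\eta$ be $I$-dominant and $J=\{j\in I\mid\langle\beta_j,\eta\rangle=0\}$. A $\Phi$-stable filtration of type $\eta$ is the maximum if and only if the corresponding reduction to $P_J$ has $\eta_J=\eta$. Indeed, this condition says that the filtration is a local maximum, and the function is concave.

Choose a total order $\preceq$ refining $\le$ on the finitely many values of all $\eta_I$. The closed subsets $\{\eta_I\succeq\eta\}$ are compatible with the maps $\pi$. So the trace maps act on the local cohomology $\RG_\eta(\Af_I,\Kc_I)$ along the strata $\{\eta_I=\eta\}$.

\begin{lem}\label{window}
In the situation of {\rm(b)}, the trace $\RG_\eta(\Af_J,\Kc_J)\to\RG_\eta(\Af_I,\Kc_I)$ is an isomorphism.
\end{lem}
\begin{proof}
Let $\Sigma=\{\eta_J=\eta\}\subset\Af_J$. It is a disjoint union of open substacks of the smooth stacks $\{y\in O\}$, for $P_J^n$-orbits $O$, and these open substacks are defined by conditions on the projection to $M_J$. Let $\varrho$ be a central cocharacter of $M_J$ that is positive on the nilradical of $\mf p_J$. It contracts each point of $\Sigma$ to a $\varrho$-fixed point of $\Sigma$.

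\emph{Step 1: $\Sigma\to\Af_I$ is an immersion.} It is injective by (b). It is proper over the complement of $\{\eta_I\succ\eta\}$ by (a). It suffices to check that it is unramified at $\varrho$-fixed points. There a tangent vector to the fiber is an element $x$ of the negative weight part of $\mf p_I$, fixed by $\Phi$, whose vector field at $y$ is tangent to $O$. The tangent space of $O$ has non-negative weights, so $x$ fixes $y$. By uniqueness of the maximum, $\exp(x)$ normalizes $P_J$. Hence $x=0$.

\emph{Step 2: every zero of $s$ with $\eta_I=\eta$ lies in $\Sigma$.} Conjugate the point so that the maximum has parabolic subgroup $P_J$. We must show $N\in\mf p_J$. Otherwise the image of $N$ in $\mf m_I$ has a non-zero component $u$ of lowest $\eta$-weight, and this weight is some $a<0$. We view $u$ as a vector in a representation of $M_J$. It is an eigenvector of $\Phi$ with eigenvalue $q$, so it has $\nu$-weight $n$ by \eqref{Snu}.

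For a filtration $f$ of $M_J$, let $\phi(f)$ be the largest index of a step containing $u$. Then $\phi(y_\tau)\ge1$, because $N\in\mf n_\tau$. The maximum $f_\phi$ is $\Phi$-stable, by uniqueness. We apply \eqref{kempf} to $\phi$, then to $\deg$ on $M_J$, and then to $\phi$ again:
\[0\le\sum\nolimits_\tau\phi(y_\tau)+\phi(-\nu)\le\deg f_\phi\le(f_\phi,\eta)\le-\phi(-\eta)=a.\]
This is a contradiction.

\emph{Step 3.} The complex $\Kc_I$ is acyclic away from the zeros of $s$. So $\RG_\eta(\Af_I,\Kc_I)=\RG_\Sigma(\Af_I,\Kc_I)$. On $\Sigma$ the section $s$ lies in the subbundle $\mc V^+=\mf p_J\oplus\bigoplus_\tau\mf p_J/(\mf p_J\cap\mf n_\tau)$. The trace of the immersion gives
\begin{equation}\label{edge}
\RG\big(\Sigma,\omega_\Sigma\otimes\ext\mc V^+\big)\longrightarrow\RG_\Sigma(\Af_I,\Kc_I).
\end{equation}
Let $\Nor$ be the normal bundle of $\Sigma$. The cone of \eqref{edge} has an exhaustive filtration by the cohomology of the bundles
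\[\omega_\Sigma\otimes\ext^a\mc V^+\otimes\ext^b(\mc V_I/\mc V^+)\otimes\Sym^i\Nor,\qquad(b,i)\ne(0,0).\]
At a $\varrho$-fixed point, $\mc V_I/\mc V^+$ and $\Nor$ have negative weights. The weights of $\mc V^+$ are non-negative. Their sum is the weight of $\det\mf p_J\otimes\det T_O$, which is minus the weight of $\omega_\Sigma$. So all these bundles have negative weights, and \eqref{edge} is an isomorphism.

The same holds with $J$ in place of $I$. The lemma follows by transitivity of traces.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inversion}]
Filter the left side by $\eta$. The piece for $\eta=0$ occurs only for $I=\Delta$, and it is the right side. For $\eta\ne0$ the piece is the total cofiber of the $\RG_\eta(\Af_I,\Kc_I)$, taken over those $I$ with
\[\langle\beta_j,\eta\rangle\ge0\text{ for }j\in I,\qquad\langle\omega_j,\eta\rangle>0\text{ for }j\notin I.\]
As $\eta=\sum\langle\omega_j,\eta\rangle\beta_j^\vee$ and $(\eta,\eta)>0$, there is a $j$ with $\langle\beta_j,\eta\rangle\langle\omega_j,\eta\rangle>0$. If both factors are negative, no $I$ occurs. If both are positive, the sets that occur come in pairs $I$, $I\sqcup\{j\}$ with the same $J$. By Lemma \ref{window} the trace between the two is an isomorphism. In both cases the piece is acyclic.
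\end{proof}

\subsection{Passage to adic spaces}
\begin{lem}\label{gaga}
Let a split connected reductive group $L$ act on an $E$-scheme $Z$ of finite type, with a good quotient that is projective over $S$. For an equivariant vector bundle $\mc F$, the derived direct image along $[Z/L]\to S$ commutes with analytification.
\end{lem}
\begin{proof}
By GAGA for projective morphisms we may assume that $Z$ is affine and $S=Z/\!/L$. Let $U\to S^\ad$ be \'etale and affinoid. Its preimage $Z_U$ is quasi-Stein. So the cohomology over $U$ is computed by the cochain complex $\mc F(Z_U)\widehat\otimes\Oc(L^\ad)^{\widehat\otimes\bullet}$.

The invariant integral on $\Oc(L)$ sends $f$ to the class of $f\,dg$ in the top de Rham cohomology of $L$, which is one-dimensional. By Kiehl's comparison of algebraic and analytic de Rham cohomology \cite{Ki} and the open mapping theorem, it extends continuously to $\Oc(L^\ad)$. It contracts the cochain complex onto $\mc F(Z_U)^L$.

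It remains to show that $\mc F(Z_U)^L=\mc F(Z)^L\otimes_{\Oc(S)}\Oc(U)$. Both sides are exact in the equivariant coherent sheaf $\mc F$. So we may assume that $Z$ is a representation and $\mc F=\Oc\otimes V'$. The projection to invariants commutes with completed base change, so we may also replace $U$ by $S^\ad$. Choose lattices for the split $\Oc_E$-model of $L$. Over $\Oc_E$ the invariants form a finitely generated algebra and the covariants a finite module \cite{Se}. So each homogeneous covariant can be expressed through fixed homogeneous generators, with coefficients no larger than its norm. An entire covariant is therefore a combination of the generators with coefficients in $\Oc(S^\ad)$. Injectivity can be checked on homogeneous components.
\end{proof}

The lemma applies to the semistable locus in $[(L_S\times\Gr)/L]$. Every $\Phi$-stable filtration is split by a cocharacter of $L$. So by the Hilbert--Mumford criterion this locus is the semistable locus of geometric invariant theory, for the ample bundle dual to the $\xi_\tau+\rho$ twisted by the character dual to $\nu$. Its quotient is projective over $L_S/\!/L=S$.

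\begin{theo}\label{galois}
The complex $\RG(\Df^\wa,\bigwedge^k\mc N)[-k]$ is isomorphic, as a complex of $\Hc$-modules, to the part of $\mc C$ of Hodge degree $k$.
\end{theo}
\begin{proof}
We work in a fixed degree $k$. Then $\Kc_I$ is a bounded complex of vector bundles on $[(P_I\times\Gr)/P_I]$, and the trace maps can be analytified. All direct images are taken to the \'etale site of $X=X_\Delta$. Note that $\alpha(\Df^\wa)\subset X$.

\emph{Step 1.} In the analytic stack over $X_I$, let $\mc U_I^\ad$ be the union over $w$ of the closed subsets where $\Phi$ lies over $D_I(\theta_w)$ and $y$ lies in the closure of $P^n_Iw$. For $I\ne\Delta$ it contains no weakly admissible point. Analytify the isomorphisms of Proposition \ref{kunneth} and apply $\RG_{D_I(\theta_w)}$. This gives maps of complexes of sheaves on $X$
\[\gamma:\Tot_I\big(\Bs\boxtimes R\underline\Gamma_{D_I(\theta_\bullet)}\mc M_I\big)\longrightarrow\Tot_IR\alpha_*R\underline\Gamma_{\mc U_I^\ad}\Kc_I\longrightarrow R\alpha_*(\Kc_\Delta|_{\Df^\wa}),\]
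where we omit the finite direct images along $X_I\to X$. By Proposition \ref{langlands}, the global sections of the source are $\Bs\boxtimes\Hc_{\theta_\bullet}=\mc C$. So it suffices to show that the composite $\gamma$ is an isomorphism.

\emph{Step 2.} Consider the hyperplanes $\beta=0$ and $\beta=n$ for all roots $\beta$, together with the $W$-translates of the hyperplanes $\omega_j=\langle\omega_j,\theta_w\rangle$. For a point $\chi$ of any rank, $v(\chi)$ determines a face of this arrangement. The dominant faces $\sigma$ give a finite partition of $X$ into locally closed subsets $X_\sigma$, and the faces of dimension at least $i$ give a closed subset. It is thus enough to show that $\gamma$ becomes an isomorphism after taking local cohomology along each $X_\sigma$.

Choose a rational $\nu\in\sigma$, and let $\widetilde X_\sigma\subset(A/W_\nu)^\ad$ be the image of the points with $v(\chi)\in\sigma$. It is contained in $S_\nu^\ad$, it is open in the preimage of $X_\sigma$, and it maps onto $X_\sigma$. So we may pull back to $S_\nu^\ad$ and take local cohomology along $\widetilde X_\sigma$.

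By excision, the result depends only on the parts of $D_I(\theta_w)$, $\mc U_I^\ad$ and $\Df^\wa$ that lie over $\widetilde X_\sigma$. There $v(\chi)$ and $\nu'$ lie in the same face. So we may replace $D_I(\theta_w)$ by the union of the components with $w\in Y_I(\nu')$, the set $\mc U_I^\ad$ by the analytification of $\mc U_I$, and $\Df^\wa$ by the analytification of the semistable locus.

After these replacements, the $I$-th term of the source is $\Bs_{Y_I(\nu')}\otimes\mc M_I$ on the component of $\nu'$. By Proposition \ref{kunneth}, $\gamma$ is now the analytification of the isomorphism in Proposition \ref{inversion}, followed by the isomorphism in Lemma \ref{gaga}.
\end{proof}

Theorem \ref{main1} follows from Theorems \ref{automorphic} and \ref{galois}.

\section{Fibers over the adjoint quotient}

\begin{defn}\label{generic}
An element $\chi\in A(E)$ is \emph{generic} if its stabilizer in $W$ is trivial, no root takes the value $q$ on it, and $\langle\omega_j,u\cdot v(\chi)\rangle\ne\langle\omega_j,\theta_w\rangle$ for all $j\in\Delta$, $u\in W$ and $w\in W^n$.
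\end{defn}

\begin{proof}[Proof of Theorem \ref{main2}]
The residue field at $\zeta$ is a perfect $\Hc$-module. The map $\alpha$ is flat over $\zeta$, since its fibers are equidimensional. So Theorem \ref{main1} gives
\[\RHom(\Pi,\Pi_\zeta)\cong\bigoplus\nolimits_k\RG\big(\alpha^{-1}(\zeta)^\wa,\ext^k\mc N\big)[-k].\]
By Theorem \ref{galois} only finitely many $k$ contribute. By Lemma \ref{gaga} each term is the cohomology of an algebraic stack with projective good quotient, and so is finite-dimensional. The term $k=0$ shows that the sum is non-zero exactly when the fiber is non-empty.

For non-emptiness we argue as in \cite{He}. Every $W$-conjugate of $\chi$ is the invariant of a Borel subgroup containing $\Phi$. So a weakly admissible point forces $u\cdot v(\chi)\ge\theta_1$ for all $u\in W$, which means that $v(\chi)$ lies in the convex hull of $W\theta_1$. Conversely, assume this condition and take $\Phi$ regular. It lies in finitely many Borel subgroups, and a general $y$ has $w=1$ for all of them. This proves (i).

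Let $\chi$ be generic. Then the fiber is $[\Gr^\sst/A]$, and $\Ad(\chi)-q$ is invertible on $\gh$. So $\bigwedge^k\mc N$ restricts to $\mc L^k$. Let $Z$ be the center of $\Gh$. Semistable points are stable modulo $Z$, so $[\Gr^\sst/(A/Z)]$ is a smooth proper Deligne--Mumford stack with projective coarse space.

The variety $\Omega_\chi$ is an affine bundle over a torsor on this stack under the torus $(A\times A^n)/Z$. The bundle $\mc L^k$ descends to the bundle of invariant $k$-forms on the torsor. This is also the derived direct image of the logarithmic $k$-forms on a smooth toric compactification of the torsor. Assertion (ii) is therefore the degeneration of the logarithmic Hodge--de Rham spectral sequence \cite{De,St}.
\end{proof}

\begin{expl}
Let $K=\Q_p$ and $G={\rm PGL}_2$, and let $V$ have dimension $h$. Identify $\Lambda$ with $\Z$. Then $\theta_w=\pm h/2$, and $\Hc_\theta$ consists of the series $\sum_{m\ge0}a_mR_m$ with $v(a_m)+m\theta\to\infty$. The only non-zero differential of $\mc C$ is the inclusion from degree $1$ to degree $2$. So the groups $\Ext^i(\Pi,\Pi)$ for $i=0,1,2,3$ are
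\[\Hc_{-h/2},\qquad0,\qquad\Hc_{h/2}/\Hc_{-h/2},\qquad\Hc_{h/2}.\]
The first is the ring of functions on the Newton stratum, which is a closed disc. The group in degree $2$ is not Hausdorff. For $h=1$ it comes from the growing torsion in $H^2(\Gamma_0(p^m),\Z_p)$. For generic $\chi$ in the stratum, $\Omega_\chi$ is an affine bundle over $\mathbb G_m^2$. So the groups $\Ext^i(\Pi,\Pi_\zeta)$ have dimensions $1,2,1$.
\end{expl}

\begin{expl}
Let $K=\Q_p$ and $G=\GL_3$, with $V$ arbitrary, and let $\chi$ be generic and in the Newton stratum. The weakly admissible filtrations for $\chi$ have coarse moduli space $\mathbb P^1$. Up to an affine bundle, $\Omega_\chi$ is a torsor under a torus of rank $5$ over the corresponding orbifold, with a non-zero Chern class. Hence
\[\sum\nolimits_i\dim\Ext^i(\Pi,\Pi_\zeta)\,x^i=(1+x)^4(1+x^3).\]
\end{expl}

\end{document}
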